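\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Bl}{\mathrm{Bl}}

\begin{document}

\title[Zeros of one-forms and families of surfaces]{Zeros of one-forms and families of surfaces over abelian varieties}
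\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kotschick's conjecture on one-forms without zeros fails for a smooth projective fivefold whose Albanese morphism is flat of relative dimension two. More generally, every abelian variety with $k$ simple factors is the Albanese variety of a counterexample of any relative dimension $d\geq\max\{2,5-k\}$. In the positive direction, we prove the conjecture for compact K\"ahler manifolds $X$ with $b_1(X)>\dim X$ whose Albanese torus is simple and not algebraic.
\end{abstract}

\maketitle

\section{Introduction}

The following statement is due to Kotschick \cite{Kot} when $f$ is the Albanese morphism, and to Schreieder and Yang \cite[Conjecture 1.2]{SY} in general.

\begin{conjecture}\label{conj}
For a morphism $f:X\to A$ from a compact K\"ahler manifold to a complex torus, the two conditions below are equivalent.
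\begin{itemize}
\item[(A)] Some holomorphic one-form on $A$ pulls back to a form without zeros on $X$.
\item[(B)] Some class in $f^*H^1(A,\R)$ is represented by a closed real one-form without zeros.
\end{itemize}
\end{conjecture}

Taking real parts shows that (A) implies (B). For the Albanese morphism, (B) means that $X$ is a $\cC^\infty$-fiber bundle over the circle \cite{Tis}. Kotschick's conjecture holds in dimension at most three \cite{Kot,Sch,HS,Pie}.

Recall that $f$ is a \emph{$\Z$-homology fiber bundle} if all the sheaves $R^jf_*\Z$ are local systems. Schreieder and Yang \cite[Theorem A]{SY} proved Conjecture \ref{conj} under two hypotheses. The first is that $A$ is simple. The second is that $f$ obeys the conjecture of Fern\'andez de Bobadilla and Koll\'ar \cite{BK}:
\begin{equation}\tag{BK}\label{BK}
\text{if $f$ is a $\Z$-homology fiber bundle, then $f$ is smooth.}
\end{equation}
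They deduced Conjecture \ref{conj} for simple $A$ with $\dim X\leq\dim A+1$. Since then, Corr\^ea and Koll\'ar \cite{CK} have disproved \eqref{BK}, and Schreieder and Wang \cite{SW} have disproved Kotschick's conjecture. In the joint paper of these four authors, the counterexamples have an elliptic curve as Albanese variety, and their Albanese fibers have dimension at least four \cite[Remark 2 and Corollary 3]{CKSW1}.

This leaves the question over which tori, and in which relative dimensions, Conjecture \ref{conj} survives. Our main result shows that it fails over every abelian variety, and that it fails already for families of surfaces.

\begin{mainthm}\label{thm:main}
Let $A$ be an abelian variety which is isogenous to a product of $k\geq1$ simple abelian varieties, and let
\[ d\geq\max\{2,\,5-k\}. \]
Then there are a smooth projective variety $X$ and a flat morphism $f:X\to A$ with connected fibers of dimension $d$ such that
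\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ induces an isomorphism on fundamental groups, and so is the Albanese morphism;
\item $X$ is a $\cC^\infty$-fiber bundle over the circle;
\item every holomorphic one-form on $X$ has a zero.
\end{enumerate}
\end{mainthm}

For instance, over any product of three elliptic curves there is a flat family of surfaces which violates Kotschick's conjecture. Neither hypothesis in the theorem of Schreieder and Yang can be removed for any abelian variety, in the following sense.

\begin{maincor}\label{cor:hyp}
Let $A\neq0$ be an abelian variety. If $A$ is simple, then Conjecture \ref{conj} fails for a morphism $X\to A$ with $\dim X=\dim A+4$. If $A$ is not simple, then it fails for a morphism $X\to A$ which satisfies \eqref{BK}.
\end{maincor}

Two ideas in the proof come from the papers just cited. One is to hide critical points along an elliptic curve by means of monodromy of order six \cite{CK}. The other is to kill the fundamental group of that curve in an ambient variety and then to blow up \cite{SW,CKSW1}. The case $k=1$ of Theorem \ref{thm:main} is a direct extension of these constructions to a base of any dimension.

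To reach relative dimension two we make two changes. First, the center of the blow-up is only a family of elliptic curves. It has double fibers along one divisor and triple fibers along another, so it is not a homology fiber bundle. However, with coefficients in any field its cohomology is constant along a subtorus of $A$, and it does no harm that this subtorus depends on the characteristic. Secondly, the ambient variety is not smooth over $A$. Its singular fibers are harmless because it is constant along a third subtorus.

The same construction shows that no lower bound on $b_1$ can replace simplicity.

\begin{mainthm}\label{thm:betti}
For all $n\geq5$ and $q\geq1$, Kotschick's conjecture fails for a smooth projective $n$-fold $X$ with $b_1(X)=2q$, whose Albanese image has dimension $\min\{n,q\}$ and whose Albanese fibers all have dimension at most $\max\{2,n-q\}$. In particular, it fails for fivefolds of maximal Albanese dimension.
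\end{mainthm}

All these examples use ample divisors on $A$. For simple tori which are not algebraic, a short argument removes the hypothesis \eqref{BK} in a range that grows with $\dim A$.

\begin{mainthm}\label{thm:nonalg}
Let $f:X\to A$ be a morphism from a compact K\"ahler manifold to a simple complex torus which is not an abelian variety. If $\dim X<2\dim A$, then Conjecture \ref{conj} holds for $f$. In particular, Kotschick's conjecture holds if $\Alb(X)$ is simple and not algebraic and $b_1(X)>\dim X$.
\end{mainthm}

By Corollary \ref{cor:hyp}, the same statement is false for every simple abelian variety of dimension at least five. We do not know whether the bound on $\dim X$ in Theorem \ref{thm:nonalg} is needed. Our method also gives no examples with $d+k=4$. In particular, it does not decide Kotschick's conjecture for fourfolds.

\section{Blow-ups and fibrations over the circle}

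This section contains the two facts about blow-ups that we need. The first is a criterion for fibering over the circle, in the spirit of \cite{Far} and \cite[\S3]{CKSW1}.

Let $A=V/\Lambda$ be a complex torus. Fix an $\R$-linear form $\ell:V\to\R$ with $\ell(\Lambda)=\Z$, and let $\theta:A\to\R/\Z$ be the induced map.

\begin{definition}\label{def:trivial}
A morphism $g:Y\to A$ from a compact complex manifold is \emph{homologically trivial along $\theta$} if for every prime field $\K$ there is a vector $v\in V$ with $\ell(v)\neq0$ and the following property: for all $j$, the pullback of $R^jg_*\K$ to $V$ is the inverse image of a sheaf on $V/\R v$.
\end{definition}

We stress that $v$ may depend on $\K$.

Let $Z$ be a connected compact complex manifold and let $Y\subseteq Z$ be a closed submanifold of pure codimension two, possibly disconnected. Let $h:Z\to A$ be a morphism and put $g=h|_Y$. We write $\beta:X=\Bl_YZ\to Z$ for the blow-up and $f=h\circ\beta$. For every field $\K$, the blow-up formula $R\beta_*\K_X\cong\K_Z\oplus\K_Y[-2]$ (see e.g.\ \cite[\S4.1]{CKSW2}) gives
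\begin{equation}\label{eq:blowup}
Rf_*\K\cong Rh_*\K\oplus Rg_*\K[-2].
\end{equation}

\begin{proposition}\label{prop:fibering}
Suppose that $\dim Z\geq3$ and that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h$ induces an isomorphism on fundamental groups;
\item $\theta\circ h:Z\to\R/\Z$ is a submersion;
\item $g:Y\to A$ is homologically trivial along $\theta$.
\end{enumerate}
Then $\theta\circ f$ is homotopic to a submersion $X\to\R/\Z$.
\end{proposition}

\begin{proof}
Choose $c\in\R$ whose class is a regular value of $\theta\circ g$, and put $I=[c,c+1]$. Let $Q\subseteq X$ be the exceptional divisor. By (b) and because $Q\to Y$ is a submersion, the class of $c$ is a regular value of $\theta\circ f$ and of its restriction to $Q$.

For a space $T$ over $A$ we put $\widetilde T=T\times_AV$. For $J\subseteq\R$ we denote by $\widetilde T_J\subseteq \widetilde T$ the preimage of $V_J=\ell^{-1}(J)$. Let $\Lambda_0=\Lambda\cap\ker\ell$. Then
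\[ N=\widetilde X_I/\Lambda_0 \]
is the compact cobordism obtained by cutting $X$ open along a regular fiber of $\theta\circ f$. We show that it is an $h$-cobordism. In what follows, $J$ is one of the sets $I$, $\{c\}$, $\{c+1\}$.

By (a), $\widetilde Z$ is simply connected. By (b) and Ehresmann's theorem, $\widetilde Z\to\R$ is a trivial fiber bundle. Hence $\widetilde Z_J$ is simply connected. It remains so when we remove the submanifold $\widetilde Y_J$, which has real codimension four. Now $\widetilde Z_J\setminus\widetilde Y_J=\widetilde X_J\setminus\widetilde Q_J$, and $\widetilde Q_J$ is a submanifold of real codimension two. Therefore $\widetilde X_J$ is connected and simply connected. Thus $N$ and its two boundary components all have fundamental group $\Lambda_0$, and the spaces $\widetilde X_J$ are their universal covers.

Let $\K$ be a prime field and let $e\in\{c,c+1\}$. By \eqref{eq:blowup} and proper base change,
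\[ H^j(\widetilde X_J,\K)\cong H^j(\widetilde Z_J,\K)\oplus H^{j-2}(\widetilde Y_J,\K), \]
compatibly with restriction from $I$ to $\{e\}$. On the first summand this restriction is an isomorphism. For the second summand, take $v$ as in Definition \ref{def:trivial} and let $\cF$ be the pullback of $R^jg_*\K$ to $V$. We have $V_I\cong(V/\R v)\times I$, and $\cF$ comes from the first factor. So $H^i(V_I,\cF)\to H^i(V_{\{e\}},\cF)$ is an isomorphism for all $i$. By the Leray spectral sequence, so is $H^*(\widetilde Y_I,\K)\to H^*(\widetilde Y_{\{e\}},\K)$.

The inclusion $\widetilde X_{\{e\}}\subseteq\widetilde X_I$ is thus a homology isomorphism over every prime field. It is then a homology isomorphism over $\Z$; this needs no finiteness assumption \cite[Corollary 3A.7]{Hat}. By Whitehead's theorem, $N$ is an $h$-cobordism.

The Whitehead group of the free abelian group $\Lambda_0$ vanishes \cite{BHS}, and $\dim_\R N\geq6$. By the $s$-cobordism theorem \cite{Ker}, $N$ is diffeomorphic to a product. So there is a function $\psi:N\to I$ without critical points which agrees on $\partial N$ with the function induced by $\ell$. By the uniqueness of collars, we may assume that the two functions agree near $\partial N$. Then $\psi$ descends to a submersion $X\to\R/\Z$. It differs from $\theta\circ f$ by a real-valued function, so the two maps are homotopic.
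\end{proof}

The second fact produces zeros of holomorphic forms. Part (1) below is taken from \cite[\S4.1]{CKSW1}, and part (2) is classical.

\begin{lemma}\label{lem:zeros}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\omega$ be a holomorphic one-form on $Z$ whose pullback to $Y$ has a zero. Then $\beta^*\omega$ has a zero.
\item Let $\Theta$ be a smooth ample divisor on an abelian variety $B\neq0$. For every holomorphic one-form $\omega$ on $B$ there is a point $b\in\Theta$ such that $\omega$ vanishes on $T_b\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\omega$ vanishes on $T_yY$, then it defines a linear form on the two-dimensional normal space at $y$. Choose a line in its kernel. At the corresponding point of $X$, the image of $d\beta$ is the preimage of this line in $T_yZ$, and $\omega$ vanishes on it.

(2) By the conormal sequence, the top Chern number of $\Omega^1_\Theta$ is $\Theta^{\dim B}>0$.
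\end{proof}

\section{The proofs}

All our examples are built from the following surface, which is constructed in Appendix \ref{app}.

\begin{lemma}\label{lem:surface}
Let $A_0$ be an abelian variety, possibly zero. There are a smooth projective surface $S$, a smooth elliptic curve $E\subseteq S$, a line bundle $L$ on $S$ and a morphism $a:S\to A_0$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $a$ induces an isomorphism on fundamental groups, $\dim a(S)=\min\{2,\dim A_0\}$, and $a(E)=\{0\}$;
\item $L|_E$ has order exactly six;
\item $L^6\cong\phi^*\cO(1)$ for a surjective morphism $\phi:S\to\PP^1$.
\end{enumerate}
\end{lemma}

The next proposition is the main step towards relative dimension two. When $B_2$ and $B_3$ are curves, the divisor $D$ below is the fiber product over $E$ of two elliptic surfaces of the kind that appears in \cite{DJL} and \cite[\S4.2]{CKSW2}.

\begin{proposition}\label{prop:elliptic}
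Let $A_0,B_2,B_3$ be abelian varieties with $B_2,B_3\neq0$, and put $B=B_2\times B_3$. There are a smooth projective variety $W$ of dimension $\dim B+2$, a morphism $w:W\to A_0\times B$ and a smooth divisor $D\subseteq W$ with $w(D)=\{0\}\times B$ such that the following holds. Here $g:D\to B$ is the induced morphism.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $w$ induces an isomorphism on fundamental groups, and its image has dimension $\dim B+\min\{2,\dim A_0\}$.
\item The fibers of $W\to B$ are connected of dimension two, and those of $g$ are curves.
\item Let $\K$ be a field. The sheaves $R^jg_*\K$ are pulled back from $B_3$ if $\operatorname{char}\K\neq2$, and from $B_2$ if $\operatorname{char}\K\neq3$.
\item For every holomorphic one-form $\omega$ on $B$, the form $g^*\omega$ has a zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $S,E,L,a,\phi$ from Lemma \ref{lem:surface}. Throughout, $p\in\{2,3\}$. Since $L^6|_E$ is trivial, $\phi$ contracts $E$. Let $F_2,F_3$ be two distinct general fibers of $\phi$. Then $E,F_2,F_3$ are smooth and pairwise disjoint. Let $u_p\in H^0(S,L^6)$ be an equation of $F_p$. Choose a very ample line bundle $M_p$ on $B_p$ and a section $s_p\in H^0(B_p,M_p^{p})$ with smooth zero divisor $\Theta_p$.

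Put $T=S\times B_2\times B_3$. In the total space of $(L^3\otimes M_2)\oplus(L^2\otimes M_3)$ over $T$, define $\overline W$ by
\begin{equation}\label{eq:W}
x_2^2=u_2s_2,\qquad x_3^3=u_3s_3.
\end{equation}
This is a finite flat cover of $T$ with group $G=\mu_2\times\mu_3$. At any point of $T$, those of $u_2,s_2,u_3,s_3$ that vanish are part of a coordinate system, and $u_2,u_3$ never vanish together. So $\overline W$ is smooth outside the two disjoint sets
\[ \Sigma_p=\{x_p=u_p=s_p=0\}. \]
Along $\Sigma_p$ it is locally the product of a manifold with the surface singularity $x^p=us$ of type $A_{p-1}$. Let $W\to\overline W$ be the blow-up of $\Sigma_2\cup\Sigma_3$. Then $W$ is smooth and projective, and the fibers over $\Sigma_p$ are chains of $p-1$ rational curves.

Let $w$ be the composition of $W\to T$ with $a\times\mathrm{id}_B$, and let $D$ be the preimage of $E\times B$. Over $S\setminus(F_2\cup F_3)$ we have $W=\overline W$, and the projection to $S$ is a submersion. Hence $D$ is a smooth divisor.

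\smallskip
(1) The image of $w$ is $a(S)\times B$. It remains to show that $W$ is connected and that $\pi_1(W)\to\pi_1(T)$ is an isomorphism. Put
\[ S^\circ=S\setminus(F_2\cup F_3),\qquad B_p^\circ=B_p\setminus\Theta_p,\qquad T^\circ=S^\circ\times B_2^\circ\times B_3^\circ. \]
The preimage $W^\circ$ of $T^\circ$ is dense in $W$. It is the \'etale cover given by a homomorphism
\[ \chi:\pi_1(T^\circ)=\pi_1(S^\circ)\times\pi_1(B_2^\circ)\times\pi_1(B_3^\circ)\longrightarrow G. \]
By a meridian of $F_p$ or of $\Theta_p$ we mean any conjugate of a small positive loop around one of its components, taken in the corresponding factor. Each of them is sent by $\chi$ to $e^{2\pi i/p}\in\mu_p$. The meridians generate the kernel $K$ of the surjection $\pi_1(T^\circ)\to\pi_1(T)$, so $\chi(K)=G$. Hence $W^\circ$ is connected, and $\pi_1(W^\circ)=\ker\chi$ surjects onto $\pi_1(T)$ with kernel $K\cap\ker\chi$. Since $\pi_1(W^\circ)\to\pi_1(W)$ is onto, it suffices to show that $K\cap\ker\chi$ dies in $\pi_1(W)$.

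Let $R\subseteq K\cap\ker\chi$ be the subgroup generated by all $\gamma^p$ and $\gamma\delta^{-1}$, where $p\in\{2,3\}$, $\gamma$ is a meridian of $F_p$, and $\delta$ is a meridian of $\Theta_p$. This set of generators is invariant under conjugation, so $R$ is normal. In $K/R$, all meridians of $F_p$ and $\Theta_p$ become a single element of order dividing $p$. The two resulting elements commute, because they have representatives in different factors. Thus $|K/R|\leq6$, and so $R=K\cap\ker\chi$.

Now fix $\gamma$ and $\delta$ as above. They lie in different factors of a product. Hence there is a single path along which both come from loops in $U\cap T^\circ$, where $U$ is a small polydisc around a general point of a component of $\{u_p=s_p=0\}$. Each connected component of the preimage of $U$ in $W$ retracts onto a chain of rational curves, so it is simply connected. Therefore $\gamma^p$ and $\gamma\delta^{-1}$ are trivial in $\pi_1(W)$. This proves (1).

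\smallskip
(2) The fiber $\overline W_b$ over $b=(b_2,b_3)\in B$ is finite over $S$, and it meets $\Sigma_p$ in dimension at most one. So $W_b$ has dimension two. Since $\overline W_b/G=S$, the abelian group $G$ permutes the connected components of $\overline W_b$ transitively. Both $\mu_2$ and $\mu_3$ have fixed points, namely over $F_2$ and $F_3$. Hence $\overline W_b$ is connected, and so is $W_b$.

The sections $u_p$ have no zeros on $E$. By \eqref{eq:W}, the reduced fiber of $g$ over $b$ is therefore the fiber product of the \'etale $\mu_p$-covers of $E$ defined by $L^{6/p}|_E$, taken over those $p$ with $s_p(b_p)\neq0$. These covers are connected, because $L^{6/p}|_E$ has order $p$, and their degrees are coprime. So every reduced fiber of $g$ is a connected elliptic curve.

\smallskip
(3) Forgetting $x_2$ defines a morphism $D\to B_2\times D_3$ over $B$, where $D_3\to E\times B_3$ is the cover $x_3^3=u_3s_3$. On each reduced fiber it is an isomorphism or an \'etale double cover of elliptic curves. If $\operatorname{char}\K\neq2$, it thus induces an isomorphism on the $\K$-cohomology of every fiber. By proper base change, $R^jg_*\K$ is the $j$-th direct image of $\K$ under $B_2\times D_3\to B_2\times B_3$. This sheaf is pulled back from $B_3$. The other assertion follows in the same way by forgetting $x_3$.

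\smallskip
(4) Write $\omega=\omega_2+\omega_3$, with $\omega_p$ a form on $B_p$. By Lemma \ref{lem:zeros}(2), there is a point $b_p\in\Theta_p$ at which $\omega_p$ is a multiple of $ds_p$. At any point of $D$ over $(b_2,b_3)$, both local functions $s_p=x_p^p/u_p$ vanish to order at least two. So $g^*\omega$ vanishes there.
\end{proof}

For $k\leq2$ we use the degeneration of bielliptic surfaces from \cite{CK} and \cite[\S2.3]{CKSW1}, spread out over an arbitrary abelian variety.

\begin{proposition}\label{prop:bielliptic}
Let $B\neq0$ be an abelian variety. There are smooth projective varieties $D'\subseteq W'\subseteq P$, each a divisor in the next, and a smooth morphism $P\to B$ such that the following holds. Here $g':D'\to B$ is the induced morphism.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $P\to B$ and $W'\to B$ induce isomorphisms on fundamental groups.
\item The fibers of $P$, $W'$ and $D'$ over $B$ are connected of dimension $4$, $3$ and $2$, respectively.
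\item For every field $\K$, the sheaves $R^jg'_*\K$ are local systems.
\item For every holomorphic one-form $\omega$ on $B$, the form $g'^*\omega$ has a zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:surface} with $A_0=0$, so that $S$ is simply connected. Let $M$ be a very ample line bundle on $B$ and put $\cL=L\boxtimes M$. A general section $\sigma$ of the globally generated bundle $\cL^6$ has a smooth zero divisor. Its restriction to $E\times B$ is the pullback of a general section $s$ of $M^6$, with smooth zero divisor $\Theta$.

Let $P\to S\times B$ be the bundle of lines in $\cL^2\oplus\cL^3\oplus\cO$, with coordinates $[x:y:z]$. Put
\[ W'=\{y^2z=x^3+\sigma z^3\}\subseteq P, \]
and let $D'\subseteq W'$ be the preimage of $E\times B$. The only singular points of these plane cubics are the cusps $x=y=0$ over $\{\sigma=0\}$. Since $\sigma$ and $s$ have smooth zero divisors, $W'$ and $D'$ are smooth. Assertion (2) is clear, and so is (1) for $P$.

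The morphism $W'\to S\times B$ has connected reduced fibers. If $C$ is a general fiber, the sequence
\[ \pi_1(C)\to\pi_1(W')\to\pi_1(S\times B)\to1 \]
is therefore exact \cite[Lemma 1.5]{Nor}. We may take $C$ inside a neighborhood that retracts onto a cuspidal cubic, which is simply connected. So the first map is trivial, and (1) follows.

For (3), consider $\rho:D'\to E\times B$. Its fibers are integral curves and it has a section, so $R^0\rho_*\K$ and $R^2\rho_*\K$ are constant. We claim that $R^1\rho_*\K$ has no cohomology on $E\times\{b\}$ for any $b\in B$. If $b\in\Theta$, the sheaf vanishes there. Otherwise $D'_b\to E$ is the bundle with fiber $y^2z=x^3+z^3$ associated with the connected $\mu_6$-cover defined by $L|_E$, where $\zeta\in\mu_6$ acts by $[\zeta^2x:\zeta^3y:z]$. So some element of $\pi_1(E)$ acts on the stalk of $R^1\rho_*\K$ by an operator $\tau$ with $\tau^2-\tau+1=0$. In particular $\tau-1$ is invertible. Since $\pi_1(E)$ is abelian and $E$ is aspherical, $\tau$ is an automorphism of the local system which acts trivially on its cohomology. This proves the claim. By proper base change, all direct images of $R^1\rho_*\K$ on $B$ vanish. The Leray spectral sequence for $D'\to E\times B\to B$ then consists of local systems, which gives (3).

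Finally, by Lemma \ref{lem:zeros}(2), $\omega$ is a multiple of $ds$ at some point $b\in\Theta$. At a cusp over $b$, the local function $s=y^2-x^3$ on $D'$ vanishes to order two. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_1\neq0$ be an abelian variety with a smooth ample divisor $\Theta_1$. In the notation of Propositions \ref{prop:elliptic} and \ref{prop:bielliptic}, consider the following three choices of $Y\subseteq Z$, with the evident morphism $h:Z\to A$.
\[
\begin{array}{c|c|c|c|c}
 & A & Z & Y & d_0\\ \hline
\text{I} & B & P & D' & 4\\
\text{II} & B_1\times B & B_1\times W' & \Theta_1\times D' & 3\\
\text{III} & B_1\times A_0\times B_2\times B_3 & B_1\times W & \Theta_1\times D & 2
\end{array}
\]
In each case $Y$ is smooth of codimension two. Put $X=\Bl_YZ$ and let $f:X\to A$ be the induced morphism. We check (i)--(iii).

By part (1) of the two propositions, $h$ induces an isomorphism on fundamental groups, and hence so does $f$. This is (i). In particular, every holomorphic one-form on $X$ comes from $A$.

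Choose $\theta:A\to\R/\Z$ as in Section 2, non-constant on each of the factors $B,B_1,B_2,B_3$ displayed in the given row. Then $\theta\circ h$ is a submersion. In case I this is because $h$ is smooth, and in cases II and III it is because of the factor $B_1$ of $Z$. Moreover, $Y\to A$ is homologically trivial along $\theta$. In cases I and II, Proposition \ref{prop:bielliptic}(3) allows any $v$ tangent to $B$ with $\ell(v)\neq0$. In case III, given $\K$, choose $p\in\{2,3\}$ different from $\operatorname{char}\K$. By Proposition \ref{prop:elliptic}(3), the direct images of $\K_Y$ are pulled back from $A/B_p$. So we may take any $v$ tangent to $B_p$ with $\ell(v)\neq0$. Proposition \ref{prop:fibering} now gives (ii).

Let $\omega$ be a holomorphic one-form on $A$, and decompose it according to the factors. Its component on $A_0$, if present, pulls back to zero on $Y$. Its component on $B_1$, if present, has a zero on $\Theta_1$ by Lemma \ref{lem:zeros}(2). The remaining component has a zero on $D$ or $D'$, by part (4) of the two propositions. So the pullback of $\omega$ to $Y$ has a zero, and Lemma \ref{lem:zeros}(1) gives (iii).

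By part (2) of the two propositions, the fibers of $h$ have dimension at most $d_0$, and those of $Y\to A$ have dimension at most $d_0-1$. The exceptional divisor is a $\PP^1$-bundle over $Y$. So all fibers of $f$ have dimension at most $d_0$. From now on take $A_0=0$ in case III. Then $\dim X=\dim A+d_0$ in all three cases. Hence $f$ is an equidimensional morphism of smooth varieties, and so it is flat. Its fibers are connected, because those of $h$ and of the blow-up are.

Now let $A$ and $d$ be as in the theorem. There is an isogeny from $A$ onto a product of $\min\{k,3\}$ nonzero abelian varieties. Over this product we have an example of relative dimension $d_0=\max\{2,5-k\}$. Pull it back to $A$. By (i) the result is connected and has the same fundamental group as $A$. Properties (ii) and (iii) persist, since the map to the original example is finite \'etale and an isogeny induces an isomorphism on holomorphic one-forms. Taking the product with $\PP^{d-d_0}$ completes the proof.
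\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The first assertion is the case $k=1$, $d=4$ of Theorem \ref{thm:main}. If $A$ is not simple, we use case II or III. There $Y$ does not dominate $A$. By \eqref{eq:blowup}, $R^2f_*\Q$ has a nonzero direct summand supported on a proper subvariety, and this remains true after an isogeny. So $f$ is not a $\Z$-homology fiber bundle, and \eqref{BK} holds vacuously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
If $q\leq n-2$, apply Theorem \ref{thm:main} to a product of $q$ elliptic curves, with $d=n-q$. If $q>n-2$, use case III with
\[ \dim B_1=n-4,\qquad \dim B_2=\dim B_3=1,\qquad \dim A_0=q-n+2. \]
Then $\dim X=n$ and $\dim A=q$. Properties (i)--(iii) and the bound on the fibers were proved above for arbitrary $A_0$. By Proposition \ref{prop:elliptic}(1), the image of $f$ has dimension $n-2+\min\{2,q-n+2\}=\min\{n,q\}$.
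\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonalg}]
We first recall why every proper closed analytic subset of $A$ is finite. By a theorem of Ueno \cite[Theorem 10.9]{Uen}, an irreducible subvariety $C\subsetneq A$ is a fiber bundle over a projective variety, with a subtorus of $A$ as fiber. Since $A$ is simple, $C$ is projective. If $\dim C>0$, then the Albanese variety of a resolution of $C$ maps onto a nonzero subtorus, hence onto $A$. This is impossible, because $A$ is not algebraic.

Assume (B), and put $m=\dim A$ and $d=\dim X-m$, so that $d<m$. Since $A$ is simple, $f$ is a $\Z$-homology fiber bundle \cite[Corollary 3.4]{SY}. In particular it is surjective. A $\Z$-homology fiber bundle between manifolds is flat and has generically reduced fibers \cite[Proposition 6 and Corollary 7]{BK}. So the critical locus $\Sigma$ of $f$ meets every fiber in dimension at most $d-1$. By the theorems of Remmert and Sard, $f(\Sigma)$ is a proper closed analytic subset of $A$, hence finite. Thus $\dim\Sigma\leq d-1<m-1$.

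On the other hand, $\Sigma$ is locally the locus where an $m\times(m+d)$ matrix of holomorphic functions has rank less than $m$. Each of its components therefore has codimension at most $d+1$ in $X$, that is, dimension at least $m-1$. Hence $\Sigma$ is empty. So $f$ is smooth, and every nonzero holomorphic one-form on $A$ pulls back to a form without zeros.
\end{proof}

\appendix

\section{A surface with an elliptic curve}\label{app}

Here we prove Lemma \ref{lem:surface}. For $A_0=0$ the surface is a classical Halphen surface of index six.

\begin{proof}[Proof of Lemma \ref{lem:surface}]
On a smooth plane cubic, choose nine distinct points $p_1,\dots,p_9$ such that $\cO(3)(-p_1-\dots-p_9)$ has order exactly six. Let $S_0$ be the blow-up of $\PP^2$ at these points, let $E$ be the strict transform of the cubic, and put $L=\cO_{S_0}(E)$. Then $S_0$ is simply connected and $L|_E$ has order six. For $1\leq j\leq5$ the bundle $L^j|_E$ has no cohomology. Since $H^1(S_0,\cO_{S_0})=0$, the sequences
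\[ 0\to L^{j-1}\to L^j\to L^j|_E\to0 \]
give $H^1(S_0,L^5)=0$. So $L^6$ has a section without zeros on $E$. Together with the section whose divisor is $6E$, it defines a surjective morphism $\phi:S_0\to\PP^1$ with $\phi^*\cO(1)\cong L^6$. This settles the case $A_0=0$.

In general, fix an ample line bundle $H$ on $S_0\times A_0$ and identify $E$ with $E\times\{0\}$. Let $T\subseteq S_0\times A_0$ be a smooth subvariety of dimension at least three which contains $E$, and let $\mathcal I$ be the ideal of $E$ in $T$. For $r\gg0$ the sheaf $\mathcal I\otimes H^r$ is globally generated. The divisor of a general section is smooth away from $E$, by Bertini's theorem. It is also smooth along $E$. Indeed, $\mathcal I/\mathcal I^2\otimes H^r$ is a globally generated bundle of rank at least two on a curve, so the induced section has no zeros.

Starting from $S_0\times A_0$ and repeating this step $\dim A_0$ times, we obtain a smooth surface $S\supseteq E$. Let $a:S\to A_0$ be the projection, so that $a(E)=\{0\}$. By the Lefschetz hyperplane theorem, $S$ is connected and $a$ induces an isomorphism on fundamental groups. The class of $S$ is a positive multiple of $c_1(H)^{\dim A_0}$. Intersecting it with pullbacks of ample classes from the two factors shows that $S\to S_0$ is surjective and that $\dim a(S)=\min\{2,\dim A_0\}$. The pullbacks of $L$ and $\phi$ to $S$ then satisfy (2) and (3).
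\end{proof}

\end{document}
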